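\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Pb}{\bar\Pi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Bounding the central jet veto to all orders in the search for a heavy Higgs boson at the CERN LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The last step in isolating a weak boson fusion signal such as $H\to W^+W^-\to l\nu jj$ is a veto on central mini-jets. We derive closed-form bounds on the veto efficiency, from below for the signal and from above for any QCD background. They hold for the complete one-loop soft gluon evolution at $N_c=3$, with any number of emissions and Coulomb exchanges. They therefore cover the mixed non-global and super-leading logarithms which present resummations omit. For any collinear cutoff, the total Coulomb correction to the signal falls at least as $1/Y$ with the width $Y$ of the veto region, and the survival probability for gluon exchange falls at least as $1/Y^2$. Both coefficients are optimal. For tagging jets at rapidities $\pm3$, a 20 GeV veto, and hard scales of 80 GeV (signal) and 300 GeV (background), at least 90\% of the signal survives. The gain over $W+3$ jet production is then at least 2.2, 3.2 or 3.8, depending on the partons exchanged in the $t$-channel.
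\end{abstract}

\maketitle

\section{Introduction}

No color is exchanged between the two quarks in weak boson fusion, $qq\to qqH$. Signal events therefore contain little radiation between the two tagging jets, and a veto on central mini-jets rejects QCD backgrounds at small cost~\cite{gap,bpz}. Iordanidis and Zeppenfeld~\cite{IZ} used this veto as the final cut in their study of $H\to W^+W^-\to l\nu jj$. It kept about 91\% of the signal and 45\% of the $W+$jets background, and gave a signal to background ratio of 2.5:1. The same final state is used today to look for additional heavy scalars~\cite{LHC}.

These efficiencies came from a model, namely single parton emission with a Gaussian cutoff, checked against Poisson exponentiation. Multiple emission is now known to be more complicated. Virtual gluons mix the color states of the hard process~\cite{OS,FKS05,FS}. Gluons outside the veto region radiate into it, which gives non-global logarithms~\cite{NGL}. Coulomb (Glauber) exchange between the incoming partons spoils the cancellation of collinear radiation, which gives super-leading logarithms~\cite{SLL}.

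Each of these effects has been resummed in some limit. Non-global logarithms have been computed numerically at $N_c=3$ without the Coulomb phase~\cite{HU,CVolver}, and other numerical approaches to color evolution are being developed~\cite{numerics}. Super-leading logarithms are known for one emission into the gap~\cite{BNS,Glauber}. For the Drell--Yan process they are also known for any number of such emissions, with two Coulomb exchanges and no non-global terms~\cite{DFMN}. The most complete study of weak boson fusion is that of Becher {\it et al.}~\cite{VBF26}. They combine leading-color non-global logarithms with the super-leading series, either by adding or by multiplying the two, and leave the full color-correlated evolution open.

In this paper we bound the solution of that full evolution. No expansion is made in $1/N_c$, in the number of gluons, or in the number of Coulomb exchanges. We are not aware of an earlier bound of this kind. Two facts make it possible. Radiation can change the color representation crossing a vetoed rapidity interval only at a rate which is exponentially small compared to the rate at which the event is vetoed. In addition, the Coulomb transition out of the singlet has a strength which does not depend on how many gluons have been emitted.

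Section~\ref{sec:2} defines the evolution and establishes these two facts. The upper bound for the backgrounds, Eq.~(\ref{PB}), is derived in Section~\ref{sec:3}. Section~\ref{sec:4} treats the signal. There Eq.~(\ref{Delta}) limits the sum of all Coulomb corrections, and Eqs.~(\ref{P0}) and~(\ref{nbar}) turn the exponentiation model into an inequality. In Section~\ref{sec:5} the bounds are evaluated for the selections of Refs.~\cite{IZ,VBF26}. Their scope is discussed in Section~\ref{sec:6}.

\section{Soft Gluon Evolution for Signal and Background}\label{sec:2}

\subsection{The Evolution Equation}

A direction with rapidity $y$ and azimuth $\phi$ is represented by the point $z=e^{y+i\phi}$, and $[dz]=d^2z/2\pi$. Parton $i$ has position $z_i$ and color charge $T_i^a$, with $T_i^2=C_i$ and $\sum_iT_i=0$ on physical states. The incoming partons are at $z_1=0$ and $z_2=\infty$. For linear gluon polarizations the eikonal current is the Hermitian two-vector
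\begin{equation}
J^a(z)=\sum_iT_i^a\,j_i(z)\,,\qquad j_i(z)=\frac{z-z_i}{|z-z_i|^2}\,.
\end{equation}
The evolution runs from the hard scale $\mu_h$ down to the veto scale, over an interval
\begin{equation}
t=\frac{2}{\pi}\int_{p_{T,\rm veto}}^{\mu_h}\frac{d\mu}{\mu}\,\alpha_s(\mu)\,.
\end{equation}
Intermediate values of this variable are denoted by $s$.

An observable $O$ assigns a color operator to each parton configuration. Let $\langle O\rangle$ be its trace with the color density matrix $\rho(s)$ of the events not yet vetoed, summed over configurations, with ${\rm Tr}\,\rho(0)=1$. For a veto region $G$, the soft gluon evolution of Refs.~\cite{AM,BNS} reads $d\langle O\rangle/ds=\langle\cL O\rangle$, where
\begin{align}
\cL O&=i[\Phi,O]+\cL_0O\,,\qquad \Phi=\pi\,T_1\cdot T_2\,,\label{evol}\\
\cL_0O&=\int_{z\notin G}[dz]\,J^\dagger OJ-\frac12\int[dz]\,\{J^2,O\}\,.\nonumber
\end{align}
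In the real emission term $O$ refers to the configuration with one more gluon, at $z$. The operator $\Phi$ is the Coulomb phase. The veto efficiency is $P(t)=\langle1\rangle$, and $dP/dt=-\langle\int_G[dz]J^2\rangle\le0$.

Equation~(\ref{evol}) is a Lindblad equation, as emphasized in Ref.~\cite{Lindblad}, with the emissions into $G$ removed. It preserves operator inequalities and does not increase the trace norm. Shrinking $G$ adds a positive term, so it can only raise $P$. All our results are statements about this equation.

\subsection{Rapidity Slices}

Choose $m$ disjoint rapidity intervals $S_1,\dots,S_m$, ordered from left (negative $y$) to right. Each of these slices covers the full azimuth, lies in $G$, and contains no hard parton. Their widths are $Y_k$, and the smallest is $Y_{\min}$. The remaining regions are $\Omega_0,\dots,\Omega_m$, with $S_k$ between $\Omega_{k-1}$ and $\Omega_k$. One slice suffices for the signal. For $W+3$ jets we take two, one on each side of the central jet.

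Inside the $\Omega_p$ the veto region is arbitrary and may depend on the partons present. Collinear singularities are regulated by modifying $j_i(z)$ when $z$ and $z_i$ lie in the same $\Omega_p$. This modification is also arbitrary and may depend on $s$. In particular, it can be the scale-dependent cutoff on the beam rapidity which generates the super-leading logarithms.

Let $Q_k$ be the total charge to the left of $S_k$. With $j_0=z/|z|^2$, define
\begin{equation}
U_k=\sum_{i\ \text{left of}\ S_k}T_i\,(j_i-j_0)\,,\qquad
V_k=\sum_{i\ \text{right of}\ S_k}T_i\,j_i\,,
\end{equation}
and $Q_0=U_0=V_{m+1}=0$. In $S_k$ we have $J=Q_kj_0+U_k+V_k$.

As a complex number, $j_i$ is the conjugate of $1/(z-z_i)$. Hence $U_k$ is a series in $\bar z^{-l-1}$, $l\ge1$, in $S_k$ and to its right. Likewise $V_k$ is a series in $\bar z^{\,l-1}$ in $S_k$ and to its left, while $j_0=1/\bar z$. Different powers do not interfere after the azimuthal integration. The $l$-th term contributes to $U_k^2\,[dz]$ a non-negative operator times $e^{-2ly}dy$, so that
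\begin{equation}\label{tail}
\int_{\text{right of}\ S_k}[dz]\,U_k^2\;\le\;\frac{1}{e^{2Y_k}-1}\int_{S_k}[dz]\,U_k^2\,.
\end{equation}
The mirror statement holds for $V_k$.

\subsection{The Color Crossing a Slice}

The Casimir operators $Q_k^2$ commute with each other. They are conserved by emissions which are strongly ordered in rapidity~\cite{SLL,DFMN}, but not by the exact current. The following inequality replaces this conservation law. Let $F$ be any function of $Q_1^2,\dots,Q_m^2$ with values between two positive numbers $\beta$ and $\alpha$. Then
\begin{equation}\label{key}
\cL_0F\;\le\;-\sum_kY_k\,Q_k^2\,F\qquad\text{if}\qquad e^{-2Y_{\min}}\,\alpha\le\beta\le\alpha\,.
\end{equation}

To prove this, note that on physical states $Q_k^2$ can be formed from the charges on either side of $S_k$. Let $F_p$ be the version of $F$ in which the left charges are used for $k\le p$ and the right charges for $k>p$. It commutes with $Q_p^a$ and with the charge of every parton in $\Omega_p$. It also does not act on a gluon emitted into $\Omega_p$, so the real emission term there is $J^aF_pJ^a$.

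For any current $X$ define
\begin{equation}
D_p[X]=X^aF_pX^a-\tfrac12\{X^2,F_p\}\,.
\end{equation}
Any two currents obey $A\cdot X=X\cdot A$, because $T_i\cdot T_k$ is symmetric. If each $A^a$ commutes with $F_p$, the cross terms therefore cancel and
\begin{equation}\label{shift}
D_p[A+X]=D_p[X]\,.
\end{equation}

The difference $U_k-U_{k-1}$ contains only charges in $\Omega_{k-1}$. Thus $D_{k-1}[U_k]=D_{k-1}[U_{k-1}]$, which on physical states implies
\begin{equation}
-\tfrac12\{U_k^2,F\}\le-\beta U_k^2+\alpha U_{k-1}^2-\tfrac12\{U_{k-1}^2,F\}\,.
\end{equation}
Iteration gives
\begin{equation}\label{iter}
-\tfrac12\{U_k^2,F\}\le-\beta U_k^2+(\alpha-\beta)\sum_{l<k}U_l^2\,,
\end{equation}
and the same holds for $V_k$ with a sum over $l>k$.

We now collect the contributions to $\cL_0F$ after azimuthal integration.
\begin{enumerate}
\item In $S_k$ only the virtual term is present. It gives $-Y_kQ_k^2F$ plus the integral of $-\frac12\{U_k^2+V_k^2,F\}$.
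\item In $\Omega_p$ the integrand is at most $D_p[J]$, with equality where there is no veto. The current $J-U_p-V_{p+1}$ commutes with $F_p$, whatever the cutoff. By Eq.~(\ref{shift}) we are left with $D_p[U_p]+D_p[V_{p+1}]$, whose real emission terms are at most $\alpha U_p^2+\alpha V_{p+1}^2$.
\end{enumerate}
After Eq.~(\ref{iter}) is inserted, $U_k^2$ has coefficient $-\beta$ in $S_k$ and $\alpha-\beta$ everywhere to the right of $S_k$. By Eq.~(\ref{tail}) its total contribution is non-positive if $\alpha-\beta\le\beta(e^{2Y_k}-1)$. The same is true of $V_k^2$, and Eq.~(\ref{key}) follows.

\subsection{The Coulomb Phase}

Let $\Pi_k$ project on singlet exchange across $S_k$, that is on $Q_k^2=0$. Under color rotations of the left partons, $T_1^a$ transforms as an octet and $T_2^a$ is inert. Schur's lemma gives $\Pi_kT_1^a\Pi_k=0$ and $\Pi_kT_1^aT_1^b\Pi_k=\delta^{ab}C_1\Pi_k/(N_c^2-1)$. For any number of gluons we therefore have
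\begin{equation}\label{schur}
\Pi_k\Phi\,\Pi_k=0\,,\qquad \Pi_k\Phi^2\Pi_k=g_0^2\,\Pi_k\,,\qquad g_0^2=\frac{\pi^2C_1C_2}{N_c^2-1}\,.
\end{equation}

Gluons do not change the triality of $Q_k$. We call a slice a triplet slice if this triality is nonzero, and then $Q_k^2\ge C_F$ always. The other $m_8$ slices are octet slices, for which either $Q_k^2=0$ or $Q_k^2\ge N_c$.

Let $\Pi$ project on the states in which at least one octet slice has $Q_k^2=0$, and let $\Pb=1-\Pi$. Then
\begin{equation}\label{rates}
\sum_kY_kQ_k^2\ge\Gamma+2\gamma\,\Pb\,,\qquad
\Gamma=C_F\sum_{\rm triplet}Y_k\,,\qquad
\gamma=\frac{N_c}{2}\sum_{\rm octet}Y_k\,.
\end{equation}
A vector in the range of $\Pi$ is a sum of $m_8$ orthogonal pieces, each in the range of one $\Pi_k$. Hence $\|\Phi\Pi\|\le g$, where $g=\sqrt{m_8}\,g_0$ or any larger number. For every $q>0$ this implies
\begin{equation}\label{comm}
\pm i[\Phi,\Pi]\le g\left(q\,\Pi+q^{-1}\Pb\right).
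\end{equation}

\section{Suppression of the QCD Backgrounds}\label{sec:3}

If all slices are triplet slices, Eq.~(\ref{key}) with $F=1$ gives $P\le e^{-\Gamma t}$ at once. An octet slice can be neutralized by the Coulomb phase, after which the event radiates less. The largest possible effect of this is described by a damped oscillator,
\begin{equation}
\sigma(s)=e^{-\gamma s/2}\,\frac{\sin\omega s}{\omega}\,,\qquad\omega^2=g^2-\frac{\gamma^2}{4}\,,
\end{equation}
where $\omega$ may be imaginary. With $\sigma$ and $\sigma'$ taken at $s=t$, define
\begin{equation}
a=(\sigma'+\gamma\sigma)^2+g^2\sigma^2,\quad b=g\gamma\sigma^2,\quad
c=\sigma'^2+g^2\sigma^2,\quad \epsilon=e^{2\gamma t-2Y_{\min}}.
\end{equation}
Suppose that $\epsilon<1$. Let $p\ge b\epsilon/(1-\epsilon)$ be a positive number such that $\sigma'(s)>pg\sigma(s)$ for $0\le s\le t$. Then any hard process with initial singlet fraction $f_1={\rm Tr}\,\Pi\rho(0)$ obeys
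\begin{equation}\label{PB}
P(t)\;\le\;e^{-\Gamma t}\left[f_1\Big(a+\frac bp\Big)+(1-f_1)(c+bp)\right].
\end{equation}

When each octet slice is crossed by one $t$-channel gluon we have $f_1=0$, and the smallest allowed $p$ gives
\begin{equation}\label{PB0}
P(t)\;\le\;e^{-\Gamma t}\left[\sigma'^2+g^2\sigma^2+\frac{\epsilon}{1-\epsilon}\,g^2\gamma^2\sigma^4\right].
\end{equation}
If the conditions fail at $t$, the bound may be taken at any smaller value where they hold, since $P$ does not increase.

For the proof we construct an observable whose expectation value cannot grow. The system $v_1'=gv_2$, $v_2'=-gv_1-\gamma v_2$ has the propagator
\begin{equation}
M(s)=\begin{pmatrix}\sigma'+\gamma\sigma&g\sigma\\-g\sigma&\sigma'\end{pmatrix},\qquad
M(t)^TM(t)=\begin{pmatrix}a&b\\b&c\end{pmatrix}.
\end{equation}
It does not increase $v_1^2+v_2^2$, so $a\le1$. Take the solution with $v(0)=(p,1)$. By assumption $v_2>0$ on $[0,t]$, and hence also $v_1>0$.

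Put $\lambda(s)=M(t-s)^Tv(t)$, $\alpha=\lambda_1/v_1$ and $\beta=\lambda_2/v_2$. Differentiation gives
\begin{equation}\label{ab}
\alpha'=-g\frac{v_2}{v_1}(\alpha-\beta)\,,\qquad
\beta'=2\gamma\beta-g\frac{v_1}{v_2}(\alpha-\beta)\,.
\end{equation}
The boundary values are $\alpha(t)=\beta(t)=1$, $\alpha(0)=a+b/p$ and $\beta(0)=c+bp$.

Read backwards from $s=t$, Eq.~(\ref{ab}) is a linear system for $\alpha-\beta$ and $\beta$ with non-negative off-diagonal coefficients. Both quantities therefore stay non-negative, and $\beta\ge e^{-2\gamma t}$. It follows that $\alpha$ decreases with $s$, so $\alpha\le1+b/p\le1/\epsilon$. Thus $\beta/\alpha\ge e^{-2Y_{\min}}$, and Eq.~(\ref{key}) applies to $F=\alpha\Pi+\beta\Pb$ at every $s$.

Adding Eq.~(\ref{comm}) with $q=v_2/v_1$ and using Eq.~(\ref{rates}), we find
\begin{equation}
F'+\cL F+\Gamma F\le\big[\alpha'+gq(\alpha-\beta)\big]\Pi
+\big[\beta'-2\gamma\beta+gq^{-1}(\alpha-\beta)\big]\Pb=0\,.
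\end{equation}
Hence $e^{\Gamma s}\langle F(s)\rangle$ does not increase. Comparing its values at $s=t$ and $s=0$ gives Eq.~(\ref{PB}).

Consider finally one wide octet slice, with $f_1=0$ and fixed $t>0$. The first zero of $\sigma'$ is at $s\simeq(2/\gamma)\ln(\gamma/g)$. This point lies below $t$ for large $Y$, and $\epsilon$ is exponentially small there. Up to it, $\sigma'+\gamma\sigma\le1$ implies $\sigma\le1/\gamma$. Evaluating Eq.~(\ref{PB0}) at the end of its range of validity gives
\begin{equation}\label{floor}
\limsup_{Y\to\infty}\;Y^2P\;\le\;\frac{4\pi^2C_1C_2}{N_c^2(N_c^2-1)}\,.
\end{equation}
For quarks, the right-hand side is the known limit when radiation outside the gap is ignored~\cite{OS,FKS05}. Equation~(\ref{floor}) shows that no combination of non-global and super-leading logarithms can raise it.

\section{Survival of the Higgs Signal}\label{sec:4}

For the signal we use one slice of width $Y$ between the tagging jets. The Born state has $f_1=1$, and
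\begin{equation}
g=g_0=\frac{\sqrt2\,\pi}{3}\,,\qquad \gamma=\frac{N_cY}{2}\,.
\end{equation}
As in Ref.~\cite{IZ}, annihilation and identical quark exchange graphs are neglected. Radiation in the decay of the colorless $W$ factorizes in the zero-width approximation and is not included. We first compare $P$ with the efficiency $P_0$ obtained without the Coulomb phase, and then bound $P_0$.

\subsection{Size of the Coulomb Corrections}

The eigenvalues of $T_1\cdot T_2$ are $1/3$ and $-2/3$ for two quarks, and $1/6$ and $-4/3$ for a quark and an antiquark. In both cases $\Phi$ differs from a constant by an operator of norm at most $h=3\pi/4$. For any veto region containing the slice, and for any collinear cutoff,
\begin{equation}\label{Delta}
|P-P_0|\;\le\;\Delta=\int_0^tds\,\big[\,2g\,r(s)+h\,r(s)^2\,\big]+4h^2t^2e^{-Y},
\end{equation}
where
\begin{equation}
r(s)=e^{-Y}+\frac g\gamma\left(1-e^{-\gamma s}\right).
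\end{equation}

The first step of the proof is to show that $\langle\Pb\rangle\le r^2$. The two operators
\begin{equation}
F^{(1)}=\Pi+e^{-2Y}\Pb\,,\qquad F^{(8)}=e^{-2Y}\Pi+\Pb
\end{equation}
both satisfy Eq.~(\ref{key}). The quantity $w=\langle F^{(8)}\rangle$ obeys $w-e^{-2Y}\le\langle\Pb\rangle\le w$. With Eq.~(\ref{comm}) it follows that
\begin{equation}
w'\le2g\sqrt w-2\gamma\,(w-e^{-2Y})\,,\qquad w(0)=e^{-2Y}.
\end{equation}
The function $r^2$ has the same initial value and obeys the opposite inequality. Hence $\langle\Pb\rangle\le w\le r^2$.

Next let $\Sigma(s)$ be the operator which gives the probability to survive from $s$ to $t$ without the Coulomb phase. It satisfies $\Sigma'=-\cL_0\Sigma$, $\Sigma(t)=1$ and $0\le\Sigma\le1$. Differentiating $\langle\Sigma(s)\rangle$ along the full evolution gives the exact relation
\begin{equation}\label{duhamel}
P-P_0=\int_0^tds\,\big\langle i[\Phi,\Sigma(s)]\big\rangle\,.
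\end{equation}
We split $\Sigma$ into $\Sigma_d=\Pi\Sigma\Pi+\Pb\Sigma\Pb$ and an off-diagonal remainder $\Sigma_o$.

For the diagonal part we use $\|\Sigma_d-\frac12\|\le\frac12$ and Eq.~(\ref{schur}). The $\Pi\Pi$ block of $[\Phi,\Sigma_d]$ vanishes, each off-diagonal block has norm at most $g$, and the $\Pb\Pb$ block has norm at most $h$. The expectation value is therefore at most $2gr+hr^2$ in magnitude. This is the integrand of Eq.~(\ref{Delta}).

For the remainder, write $\Sigma$ as the sum of two non-negative operators, according to whether the event ends in the range of $\Pi$ or of $\Pb$. Since $\cL_0F^{(1)}\le0$ and $\cL_0F^{(8)}\le0$, these two operators are bounded by $F^{(1)}$ and $F^{(8)}$ respectively. The off-diagonal block of a non-negative operator is bounded in norm by the geometric mean of the norms of its diagonal blocks. Hence $\|\Sigma_o\|\le2e^{-Y}$ and $\|[\Phi,\Sigma_o]\|\le4he^{-Y}$.

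Write each gluon as a pair of fundamental indices. Then $\Phi$, $\Sigma_o$ and the density matrix $\rho_0(s)$ evolved without the phase are real and symmetric, so ${\rm Tr}\,\rho_0[\Phi,\Sigma_o]=0$. Only $\rho-\rho_0$ contributes. Its trace norm is at most $\int_0^s\|[\Phi,\rho]\|_1\,ds'\le2hs$. The remainder in Eq.~(\ref{duhamel}) is thus bounded by $4h^2t^2e^{-Y}$, which completes the proof.

Although individual orders contain super-leading logarithms, their sum is bounded by a function of the single-logarithmic variable $t$. For a wide gap,
\begin{equation}\label{zeno}
\Delta\simeq\frac{2g^2t}{\gamma}=\frac{4\pi^2C_F^2\,t}{N_c(N_c^2-1)\,Y}\,.
\end{equation}
The veto removes octet exchange so quickly that the transition into it is inhibited, as in the quantum Zeno effect~\cite{Zeno}.

The constants in Eqs.~(\ref{floor}) and~(\ref{zeno}) cannot be lowered in a bound valid for all cutoffs. To see this, place the scattered quarks along the beams and cut off all radiation outside the slice. The singlet and octet amplitudes then obey
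\begin{equation}
\psi_1'=-ig\psi_8\,,\qquad \psi_8'=-ig\psi_1-(\gamma+i\Phi_{88})\psi_8\,.
\end{equation}
At large $\gamma$ this gives $P\simeq g^2/\gamma^2$ for an initial octet, and $P_0-P\simeq2g^2t/\gamma$ for an initial singlet.

\subsection{Exponentiation as a Lower Bound}

Now let the veto region be the slice itself. The exponentiation model of Refs.~\cite{bpz,IZ} sets the efficiency equal to $e^{-n}$, with $n$ the lowest order mean mini-jet multiplicity. We show that, for a suitably defined multiplicity $n\le4$,
\begin{equation}\label{P0}
P_0\;\ge\;\left(\frac{4-n}{4+n}\right)^2=\exp\left(-n-\frac{n^3}{48}-\dots\right).
\end{equation}
The argument is a continuous version of the proof of the quantum union bound by O'Donnell and Venkateswaran~\cite{union}.

Introduce a reference evolution with no veto and no emission into the slice. In it the partons of each forward region radiate only into their own region, with the current $\hat J=J-V_1$ in $\Omega_0$ and $\hat J=J-U_1$ in $\Omega_1$. The two cascades are independent, and each remains a color singlet.

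Let $\chi(s)$ be the vector of color amplitudes for all emission histories of the reference evolution. Let $\psi(s)$ be the same vector for the vetoed evolution $\cL_0$. Then $\|\chi\|=1$ and $\|\psi\|^2=P_0$. Define
\begin{equation}\label{ndef}
K=\int_{z\notin\Omega_0}[dz]\,U_1^2+\int_{z\notin\Omega_1}[dz]\,V_1^2\,,\qquad
n=\frac{1}{1-e^{-2Y}}\int_0^tds\,\langle\chi|K|\chi\rangle\,.
\end{equation}

In the derivative of $\langle\chi|\psi\rangle$, the forward regions contribute $\hat J\cdot J-\frac12\hat J^2-\frac12J^2=-\frac12(J-\hat J)^2$, and the slice contributes $-\frac12J^2$. Since $Q_1\chi=0$,
\begin{equation}
\frac{d}{ds}\langle\chi|\psi\rangle=-\frac12\langle\chi|K|\psi\rangle\,.
\end{equation}
Equation~(\ref{tail}) gives $(1-e^{-2Y})K\le\int_{S_1}[dz]J^2$. The expectation value of the latter operator in $\psi$ is $-dP_0/ds$. The Cauchy--Schwarz inequality now yields
\begin{equation}
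1-\sqrt{P_0}\;\le\;\big|1-\langle\chi|\psi\rangle\big|\;\le\;\tfrac12\sqrt{n\,(1-P_0)}\,.
\end{equation}
Squaring and dividing by $1-\sqrt{P_0}$ gives Eq.~(\ref{P0}).

\subsection{The Mean Multiplicity}

It remains to bound $n$. Let $\delta_L$ and $\delta_R$ be the rapidity distances of the tagging jets from the edges of the slice, and put $x_{L,R}=e^{-2\delta_{L,R}}$ and $\nu=2N_ct\ln2$. Then
\begin{equation}\label{nbar}
n\;\le\;\frac{C_Ft}{1-e^{-2Y}}\sum_{x=x_L,x_R}
\left[-\frac12\ln(1-x)+\frac{e^\nu-1-\nu}{(2e\ln2)\,\nu}\,{\rm artanh}\sqrt x\,\right].
\end{equation}
Here the collinear cutoff has been removed. This is allowed because $P_0$ and $n$ are collinear safe and depend on the cutoff only through power corrections.

Map one forward region onto the unit disk, with the incoming quark at the origin. For a symmetric function with $f(u,u)=0$, let $O[f]=-\sum_{i<k}T_i\cdot T_k\,f(z_i,z_k)$, summed over the partons in the disk. The multipole expansion shows that the corresponding term of $K$ equals $O[\kappa]$, with
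\begin{equation}
\kappa(u,v)=\sum_{l\ge1}\frac{|u^l-v^l|^2}{2l}=-\frac12\ln(1-x)\,,\qquad
x=\left|\frac{u-v}{1-u\bar v}\right|^2 .
\end{equation}

Such two-point operators obey a closed equation of BFKL type~\cite{BFKL}, exactly in $N_c$. The generator of the reference evolution maps $O[f]$ to $\frac12N_c\,O[\cB f]$, where
\begin{equation}\label{bfkl}
(\cB f)(u,v)=\int_{|z|<1}\frac{[dz]\,|u-v|^2}{|z-u|^2|z-v|^2}\,\big[f(u,z)+f(z,v)-f(u,v)\big]\,.
\end{equation}

By linearity it suffices to check this for $f=[\theta(u)-\theta(v)]^2$ with real $\theta$. On singlets $O[f]=T[\theta]^2$, with $T[\theta]=\sum_i\theta_iT_i$. Shift $\theta$ so that it vanishes at the emission point $z$. The real and virtual terms then combine into
\begin{align}
-\tfrac12\big[\hat J^a,[\hat J^a,T[\theta]^2]\big]&=N_c\left(T[j\theta]^2-T[j^2\theta]\cdot T[\theta]\right)\nonumber\\
&=-N_c\sum_{i<k}T_i\cdot T_k\,(j_i-j_k)^2\,\theta_i\theta_k\,.
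\end{align}
Since $2\theta_i\theta_k=f(z_i,z)+f(z,z_k)-f(z_i,z_k)$, this is Eq.~(\ref{bfkl}). Each cascade thus contributes $C_F\,e^{\tau\cB}\kappa$ to $\langle\chi|K|\chi\rangle$, evaluated at $\tau=N_cs/2$ and at $x_L$ or $x_R$.

The operator $\cB$ is invariant under the isometries of the hyperbolic disk~\cite{hyp}, so it acts on functions of $x$ alone. Set $u=0$, $|v|^2=x$. Exclude circles of equal hyperbolic radius around $u$ and $v$, which have Euclidean radii $\ell$ and $\ell'=\ell(1-x)$. The first two terms of Eq.~(\ref{bfkl}) are then equal. The azimuthal average of $|z-v|^{-2}$ is $1/|x-\xi|$, where $\xi=|z|^2$. For $\ell\to0$ we also have
\begin{equation}
\int\frac{[dz]}{|z-v|^2}=\ln\frac{\sqrt{1-x}}{\ell'}\,,\qquad
\int\frac{[dz]\;x}{|z|^2|z-v|^2}=\ln\frac{x\sqrt{1-x}}{\ell\,\ell'}\,.
\end{equation}
Combining these,
\begin{equation}\label{B1}
\cB f=x\,\cT(f/x)-f\ln\big(x\sqrt{1-x}\big)\,,\qquad
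(\cT q)(x)=\int_0^1d\xi\,\frac{q(\xi)-q(x)}{|x-\xi|}\,.
\end{equation}

The operator $\cT$ satisfies two identities, the first of which follows from rescaling $\xi$ by $x$:
\begin{align}
x(\cT q)'&=\cT(xq')-\frac{q(1)-q(x)}{1-x}\,,\nonumber\\
(1-x)\cT q&=\cT\big((1-x)q\big)+\int_0^1d\xi\,q(\xi)\,{\rm sign}(\xi-x)\,.
\end{align}
With $\tilde f=(1-x)f'$ they turn the derivative of Eq.~(\ref{B1}) into
\begin{equation}\label{B2}
(1-x)(\cB f)'=\cT\tilde f-\tilde f\ln x+\frac12\int_0^xd\xi\,\frac{\tilde f(x)-\tilde f(\xi)}{1-\xi}\,.
\end{equation}
The terms containing $f(1)$ cancel. By cutting off the upper limit and removing the cutoff afterwards, the formula extends to functions which grow logarithmically at $x=1$.

We apply Eq.~(\ref{B2}) to two functions, for both of which $\cB f$ vanishes at $x=0$. For $\kappa$ we have $\tilde\kappa=\frac12$, and so
\begin{equation}\label{Bk}
\cB\kappa=-\frac12\int_0^xd\xi\,\frac{\ln\xi}{1-\xi}\;\le\;\frac2e\,d(x)\,,\qquad d(x)={\rm artanh}\sqrt x\,,
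\end{equation}
where $-\sqrt\xi\ln\xi\le2/e$ was used. As a check, $\cB\kappa\to\pi^2/12$ for $x\to1$. This gives a term $C_FN_c\pi^2t^2/48$ in $n$, which is the known leading non-global logarithm of a hemisphere~\cite{NGL}.

For $d$ we have $\tilde d=1/(2\sqrt x)$, and an elementary integration gives
\begin{equation}
\cT\tilde d-\tilde d\ln x=\big[4\ln2-2\ln(1+\sqrt x)\big]\,\tilde d\,.
\end{equation}
The last term of Eq.~(\ref{B2}) is negative because $\tilde d$ decreases. Hence $\cB d\le(4\ln2)\,d$.

The real emission kernel in Eq.~(\ref{bfkl}) is positive, so $e^{\tau\cB}$ preserves inequalities. Therefore
\begin{equation}
e^{\tau\cB}\kappa=\kappa+\int_0^\tau d\tau'\,e^{\tau'\cB}\cB\kappa
\;\le\;\kappa+\frac2e\,\frac{e^{4\tau\ln2}-1}{4\ln2}\,d\,.
\end{equation}
Integration over $s$ gives Eq.~(\ref{nbar}).

\section{Central Jet Veto in the $H\to l\nu jj$ Search}\label{sec:5}

All numbers in this section are evaluations of the closed formulas above. We use one-loop running with five flavors and $\alpha_s(m_Z)=0.12$.

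Consider a configuration inside the acceptance of Ref.~\cite{IZ}, with tagging jets at $y=\pm3$ and the hadronic $W$ candidate at $y=0$. We veto jets above 20 GeV in $|y|<2.3$, outside a cone of radius 0.7 around the candidate. This region is slightly smaller than that of Ref.~\cite{IZ}, since it stops 0.7 units short of each tagging jet. That work associates the signal with a hard scale of order $m_W$, and the background with one of order $E_T(W)\gtrsim300$ GeV. The choices $\mu_h=80$ and 300 GeV correspond to $t=0.121$ and $t=0.215$.

The signal efficiency is at least that for a veto on the whole slice, which has $Y=4.6$ and $\delta_L=\delta_R=0.7$. At $t=0.121$, Eqs.~(\ref{nbar}), (\ref{P0}) and~(\ref{Delta}) give
\begin{equation}\label{PS}
n\le0.060\,,\qquad P_0\ge0.941\,,\qquad\Delta\le0.034\,,\qquad P_S\ge0.907\,.
\end{equation}
At fixed jet directions and hard scale this does not depend on the Higgs boson mass.

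For $W+3$ jets there are two slices of width 1.6. Each is crossed by a quark or a gluon, and Table~\ref{tab} lists the three cases. For mixed exchange we use the largest possible $g$, that for two incoming gluons. Two octet slices cannot occur with two incoming gluons, because the outgoing quark and antiquark then form different jets. In that case the quark-gluon value of $g$ is the largest.

\begin{table}[t]
\caption{Upper bounds on the $W+3$ jet efficiency $P_B$ from Section~\ref{sec:3}, for $f_1=0$. The lower bounds on the gain $P_S/P_B$ use the signal efficiency of Eq.~(\ref{PS}). Here $\mu_h$ is the hard scale of the background.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
&&&&\multicolumn{2}{c}{$\mu_h=80$ GeV}&\multicolumn{2}{c}{$\mu_h=300$ GeV}\\
Exchange&$\Gamma$&$\gamma$&$g$&$P_B\le$&gain $\ge$&$P_B\le$&gain $\ge$\\ \hline
quark, quark&4.27&--&--&0.60&1.5&0.40&2.2\\
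quark, gluon&2.13&2.4&3.33&0.45&2.0&0.29&3.2\\
gluon, gluon&0&4.8&3.14&0.35&2.6&0.24&3.8\\
\end{tabular}
\end{ruledtabular}
\end{table}

The model of Ref.~\cite{IZ} gave a gain of about 2.1, averaged over its event sample. With the same assignment of hard scales, the guaranteed gain at our kinematic point is larger than this in all three channels.

The bounds can also be made uniform over a selection. In Ref.~\cite{VBF26} the tagging jets are more than 4.5 units apart, the anti-$k_T$ radius is 0.4, and results are quoted for a veto at 25 GeV. Every such event contains a slice of width $Y=3.7$ which stays 0.4 units away from both jet rapidities. No emission into this slice can be clustered into an unvetoed jet, so Eqs.~(\ref{PB}) and~(\ref{Delta}) apply with clustering included.

For the signal at $\mu_h=m_W$ ($t=0.10$) we find $|P-P_0|\le0.034$ for every event. The super-leading series of Ref.~\cite{VBF26} gives $-0.013$ on average. All the omitted terms together cannot raise the magnitude of the correction above 0.034. For gluon exchange with $\mu_h\ge160$ GeV ($t\ge0.15$) we find $P\le0.24$ for every event and for any pair of incoming partons.

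\section{Discussion and Conclusions}\label{sec:6}

We have bounded the efficiency of the central jet veto for the complete evolution of Eq.~(\ref{evol}). The results replace the models of multiple emission in Ref.~\cite{IZ} by inequalities. For the signal, exponentiation survives in nearly unchanged form as a lower bound, once the multiplicity includes secondary emissions and the Coulomb allowance $\Delta$ is subtracted. For the backgrounds, the bound has a simple two-state form for any number of partons, including hard jets in the central region.

The closest earlier calculation is Ref.~\cite{VBF26}. It provides integrated cross sections, which we do not. Our results, on the other hand, include the terms it omits: subleading color in the non-global evolution, more than two Coulomb exchanges, and their mixing with repeated emission into the gap. These terms change the behavior qualitatively. The Coulomb correction with one gap emission grows linearly with $Y$~\cite{BNS} and diverges as the veto scale is lowered~\cite{VBF26}. By Eq.~(\ref{zeno}), the complete correction to the signal falls at least as $1/Y$ at fixed $t$. A reduction at finite gap width was found for the Drell--Yan process in Ref.~\cite{DFMN}, at second order in the Coulomb phase.

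The bounds have the limitations of Eq.~(\ref{evol}) itself. Recoil, hard collinear splittings, two-loop anomalous dimensions, high-energy logarithms in the hard process, and the underlying event are not included. The hard scale remains an input, and Table~\ref{tab} shows that the background depends on it strongly. The table refers to one kinematic point and to pure $t$-channel exchange. We have not recomputed the integrated signal to background ratio of Ref.~\cite{IZ}, nor the rejection of $t\bar tjj$ events, which is due mainly to their $b$-quark jets.

The formulas need only the jet rapidities, the parton types, the hard scale and the singlet fraction $f_1$ of the Born amplitude. They can therefore be applied event by event to a tree level sample, and they provide a test which any full-color solution of Eq.~(\ref{evol}) must pass.

\begin{thebibliography}{99}
\bibitem{gap} J.~D.~Bjorken, Phys. Rev. D {\bf 47}, 101 (1993); Yu.~L.~Dokshitzer, V.~A.~Khoze and T.~Sj\"ostrand, Phys. Lett. B {\bf 274}, 116 (1992).
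\bibitem{bpz} V.~Barger, R.~J.~N.~Phillips and D.~Zeppenfeld, Phys. Lett. B {\bf 346}, 106 (1995).
\bibitem{IZ} K.~Iordanidis and D.~Zeppenfeld, hep-ph/9709506.
\bibitem{LHC} ATLAS Collaboration, arXiv:1710.07235; CMS Collaboration, arXiv:1912.01594.
\bibitem{OS} G.~Oderda and G.~Sterman, Phys. Rev. Lett. {\bf 81}, 3591 (1998).
\bibitem{FKS05} J.~R.~Forshaw, A.~Kyrieleis and M.~H.~Seymour, hep-ph/0502086.
\bibitem{FS} J.~R.~Forshaw and M.~Sj\"odahl, arXiv:0705.1504.
\bibitem{NGL} M.~Dasgupta and G.~P.~Salam, Phys. Lett. B {\bf 512}, 323 (2001); A.~Banfi, G.~Marchesini and G.~Smye, hep-ph/0206076.
\bibitem{SLL} J.~R.~Forshaw, A.~Kyrieleis and M.~H.~Seymour, hep-ph/0604094; arXiv:0808.1269.
\bibitem{HU} H.~Weigert, hep-ph/0312050; Y.~Hatta and T.~Ueda, arXiv:2011.04154.
\bibitem{CVolver} J.~R.~Forshaw, S.~Pl\"atzer and F.~Torre Gonz\'alez, arXiv:2502.12133.
\bibitem{numerics} Z.~Nagy and D.~E.~Soper, arXiv:1908.11420; N.~Schalch, arXiv:2609.34984; B.~Chargeishvili, arXiv:2611.29072.
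\bibitem{BNS} T.~Becher, M.~Neubert and D.~Y.~Shao, Phys. Rev. Lett. {\bf 127}, 212002 (2021).
\bibitem{Glauber} P.~B\"oer, M.~Neubert and M.~Stillger, arXiv:2307.11089; P.~B\"oer, P.~Hager, M.~Neubert, M.~Stillger and X.~Xu, arXiv:2407.01691.
\bibitem{DFMN} M.~Dasgupta, A.~Fraley, P.~F.~Monni and S.~Nabeebaccus, arXiv:2611.21763.
\bibitem{VBF26} T.~Becher, P.~Hager, M.~Neubert, N.~Schalch, J.~Scholze and D.~Schwienbacher, arXiv:2611.03407.
\bibitem{AM} R.~\'Angeles Mart\'{\i}nez, M.~De Angelis, J.~R.~Forshaw, S.~Pl\"atzer and M.~H.~Seymour, arXiv:1802.08531.
\bibitem{Lindblad} J.~Y.~Araz, R.~D.~P.~East, J.~R.~Forshaw, M.~Grandadam, R.~Jenkinson and M.~Koch-Janusz, arXiv:2612.35013.
\bibitem{Zeno} B.~Misra and E.~C.~G.~Sudarshan, J. Math. Phys. {\bf 18}, 756 (1977).
\bibitem{union} R.~O'Donnell and R.~Venkateswaran, arXiv:2103.07827; see also J.~Gao, arXiv:1410.5688.
\bibitem{BFKL} G.~Marchesini and A.~H.~Mueller, hep-ph/0308284; G.~Marchesini and E.~Onofri, hep-ph/0404242; S.~Caron-Huot, arXiv:1501.03754.
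\bibitem{hyp} Y.~Hatta and T.~Ueda, arXiv:0909.0056; M.~D.~Schwartz and H.~X.~Zhu, arXiv:1403.4949.
\end{thebibliography}

\end{document}
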